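\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\Det}{\operatorname{Det}}

\begin{document}

\title{\bf Heat Invariants and the Osgood--Phillips--Sarnak Theorem for Noncommutative Two Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that isospectral sets of curved noncommutative two tori are compact. For every irrational $\theta$, the spectrum of the perturbed Laplacian on $\mathbb{T}_\theta^2$ confines the conformal structure and the Weyl factor, up to the modular group, to a compact set in the $C^\infty$ topology. This is the analogue of the theorem of Osgood, Phillips and Sarnak for closed surfaces. The main step is a bound for the $C^*$-norm of the dilaton in terms of the spectrum alone. We also find the leading term of every higher heat coefficient in closed form.
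\end{abstract}

\section{Introduction}

The inverse problem of spectral geometry asks how much of a Riemannian metric is determined by the eigenvalues of its Laplacian \cite{kac}. Weyl's law gives the volume, and for a closed surface the next heat coefficient gives the Euler characteristic. The metric itself is in general not determined. However, Osgood, Phillips and Sarnak \cite{ops2} proved that the metrics on a closed surface with a given spectrum form, up to isometry, a compact set in the $C^\infty$ topology. Thus the spectrum controls the metric together with all of its derivatives.

This question has a particular place in noncommutative geometry, where volume and curvature are defined by spectral data in the first place. The basic curved example is the noncommutative two torus $\mathbb{T}_\theta^2$ with the metrics of Connes and Tretkoff \cite{contre, fk1}. Such a metric is a pair $(\tau,h)$. The point $\tau$ of the upper half-plane fixes a conformal structure, and the selfadjoint element $h\in C^\infty(\mathbb{T}_\theta^2)$, called the dilaton, fixes the Weyl factor $k=e^{h/2}$. Fathizadeh and Khalkhali \cite{fk3} showed that the spectrum of the associated Laplacian determines the volume. We show that it determines the whole metric up to a compact set.

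Our main result is Theorem \ref{ops}: \emph{for every irrational $\theta$, the metrics $(\tau,h)$ with a prescribed spectrum and with $\tau$ in the fundamental domain of the modular group form a compact set in the $C^\infty$ topology}. There is no smallness assumption on $h$ and no arithmetic assumption on $\theta$, and the bounds do not depend on $\theta$. In Section \ref{prel} we recall the known spectral invariants and extract what can be learned from the determinant. In Section \ref{reldet} we introduce a relative determinant with a large parameter and bound it from below in terms of the spectrum. In Section \ref{supsec} we bound it from above by a variational argument. Comparing the two bounds gives Theorem \ref{sup}, which controls $\|h\|$. In Section \ref{heatsec} we prove Theorem \ref{heat}, which identifies the leading term of each higher heat coefficient and shows that it is definite. The compactness theorem is proved in Section \ref{opssec}. There we also show that a metric isospectral to a flat torus close to the hexagonal one is flat.

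The spectral geometry of $\mathbb{T}_\theta^2$ has so far been developed mostly in the direct sense, from the metric to the spectrum, using the calculus of \cite{con}. The Gauss--Bonnet theorem is proved in \cite{contre, fk1} and the scalar curvature is computed in \cite{conmos, fk2}. The next heat coefficient is computed in \cite{confat}, and the higher ones are studied in \cite{sz, nsz}. Weyl's law has been extended to large classes of spectral triples \cite{msz, pon}. The closest earlier result in the inverse direction is due to Connes and Moscovici \cite{conmos}; see also \cite{lesmos}. They compute the determinant of the Laplacian and prove that, for fixed $\tau$ and fixed volume, only the flat metric maximizes it. We use their formula. We know of no earlier compactness theorem for isospectral metrics on $\mathbb{T}_\theta^2$.

The plan of starting with the determinant and finishing with the heat coefficients is that of \cite{ops2}, and Theorem \ref{heat} is the counterpart of the leading term formulas of \cite{ops2, gil}. The bound on $\|h\|$ requires a different argument from the classical one. Its last step is a version, in frequency space, of Widman's hole-filling device \cite{wid}. Determinants with a large parameter are used to control Sobolev norms for integrable equations in \cite{kvz}, and expansions of determinants in derivatives of a resolvent with frozen coefficients appear in the physics literature \cite{chan}.

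\section{Preliminaries}\label{prel}

For a metric $e^{-h}g_0$ on an ordinary torus, with $g_0$ flat, the classical proof has three steps. First, Polyakov's formula for the determinant bounds the conformal class and $\int|dh|^2$. Second, the coefficient of $t$ in the heat trace is a multiple of the integral of the square of the curvature, that is, of $\int e^{h}(\triangle_{g_0}h)^2$. Together with Trudinger's inequality \cite{tru} this bounds $\sup|h|$. Third, the remaining heat coefficients bound the derivatives of $h$.

On $\mathbb{T}_\theta^2$ the first two steps meet the same obstacle. The Dirichlet integral is replaced by a form which degenerates as the spectrum of $h$ spreads out. The coefficient of $t$ is no longer given as the trace of a square: it is a long sum of terms involving functions of the modular operator \cite{confat}. A direct estimate of either invariant therefore presupposes the bound on $\|h\|$ that one wants to prove. In this section we fix the notation and collect the estimates that hold without such a bound.

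\subsection{Metrics on $A_\theta$}

Fix an irrational number $\theta$. Let $A_\theta$ be the $C^*$-algebra generated by unitaries $U,V$ with $VU=e^{2\pi i\theta}UV$, and let $\tr$ be its normalized trace. The series $\sum a_{m,n}U^mV^n$ with rapidly decreasing coefficients form the Fr\'echet algebra $A_\theta^\infty$, whose bounded subsets are relatively compact. We write $\|x\|$ for the $C^*$-norm and $\|x\|_p=\tr(|x|^p)^{1/p}$. These norms satisfy H\"older's inequality. The completion of $A_\theta$ for $\langle x,x'\rangle=\tr(x'^*x)$ is denoted by $\mathcal{H}_0$. Elements of $A_\theta$ act on it by left multiplication, and $\tr(x)=\langle x,1\rangle$ makes sense for $x\in\mathcal{H}_0$.

Let $\delta_1,\delta_2$ be the derivations which multiply $U^mV^n$ by $m$ and by $n$. Given $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, put
\[
D_1=i(\delta_1+\tau_1\delta_2),\qquad D_2=i\tau_2\delta_2,\qquad \triangle=-D_1^2-D_2^2 .
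\]
The derivations $D_j$ commute with the involution, and $\tr\circ D_j=0$. We write $e_\xi=U^mV^n$ for $\xi=(m+\tau_1n,\tau_2n)$. These vectors $\xi$ form a lattice $\Lambda\subset\mathbb{R}^2$ of covolume $\tau_2$, and $D_je_\xi=i\xi_je_\xi$. For $\alpha=(j_1,\dots,j_n)\in\{1,2\}^n$ we put $|\alpha|=n$, $D^\alpha=D_{j_1}\cdots D_{j_n}$, and
\[
\|D^nx\|_2^2=\sum_{|\alpha|=n}\|D^\alpha x\|_2^2=\sum_{\xi\in\Lambda}|\xi|^{2n}|\langle x,e_\xi\rangle|^2 .
\]
We also abbreviate $\sum_j\langle aD_jx,D_jx'\rangle$ to $\langle aDx,Dx'\rangle$.

A \emph{metric} is a pair $(\tau,h)$ with $h=h^*\in A_\theta^\infty$. It is \emph{flat} if $h$ is a scalar. Throughout the paper
\[
k=e^{h/2},\qquad W=e^{-h}=k^{-2}.
\]
The perturbed Laplacian $\triangle'$ of the metric is anti-unitarily equivalent to the operator $k\triangle k$ on $\mathcal{H}_0$ \cite{contre, fk1}. Its eigenvalues $0=\lambda_0<\lambda_1\le\cdots$, repeated with multiplicity, form the \emph{spectrum} of the metric. They are the min-max values of the quotient $\langle\triangle x,x\rangle/\langle Wx,x\rangle$.

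Each element of $SL(2,\mathbb{Z})$ is implemented by an automorphism of $A_\theta$ which permutes the monomials $U^mV^n$ up to phases. This automorphism carries $\triangle$ to a positive multiple of the flat Laplacian of a modular transform of $\tau$, and the multiple can be absorbed in $h$. So every metric is isomorphic to one for which $\tau$ lies in
\[
\mathcal{F}=\{\tau;\ \tau_2>0,\ |\tau|\ge1,\ |\tau_1|\le 1/2\}.
\]
We assume this from now on. Then $\tau_2\ge\sqrt3/2$ and all nonzero $\xi\in\Lambda$ have $|\xi|\ge1$. In particular $\|x-\tr(x)\|_2\le\|Dx\|_2$.

We need a few standard inequalities (cf.\ \cite{xxy}). Let $\Pi_N$ be the orthogonal projection onto the span of the $e_\xi$ with $|\xi|\le N$. It commutes with the $D_j$ and with the involution.

\begin{lemma}
For $x\in A_\theta^\infty$ and $N\ge1$, with constants independent of $\theta$ and $\tau\in\mathcal{F}$,
\begin{align}
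\|\Pi_Nx\|_q&\le CN^{1-2/q}\|x\|_2, && 2\le q\le\infty, \label{bern}\\
\|\Pi_Nx\|_2&\le CN^{2/p-1}\|x\|_p, && 1\le p\le2, \label{dual}\\
\|(1-\Pi_N)x\|_q&\le C_qN^{-2/q}\|Dx\|_2, && 2\le q<\infty, \label{high}\\
\|x\|_q&\le C_q\|x\|_2^{2/q}\big(\|x\|_2+\|Dx\|_2\big)^{1-2/q}, && 2\le q<\infty. \label{gn}
\end{align}
\end{lemma}

\begin{proof}
There are at most $CN^2$ lattice points with $|\xi|\le N$, so the Cauchy--Schwarz inequality gives \eqref{bern} for $q=\infty$. The other cases follow from $\|x\|_q\le\|x\|_2^{2/q}\|x\|^{1-2/q}$. Inequality \eqref{dual} is dual to \eqref{bern}. Summing \eqref{bern} over the annuli $2^lN<|\xi|\le2^{l+1}N$ gives \eqref{high}. For \eqref{gn}, add \eqref{bern} and \eqref{high} with $N=1+\|Dx\|_2/\|x\|_2$.
\end{proof}

\subsection{Spectral invariants}

We use the following known results. There is an asymptotic expansion
\begin{equation}\label{heatexp}
\Trace(e^{-t\triangle'})\sim\sum_{n\ge0}B_{2n}t^{n-1}\quad(t\to0),\qquad B_0=\frac{\pi}{\tau_2}\tr(W),\qquad B_2=0 .
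\end{equation}
The expansion and the value of $B_0$ are in \cite[\S4]{fk3}, and $B_2=0$ is the Gauss--Bonnet theorem \cite{contre, fk1}. The zeta regularized product of the nonzero eigenvalues is given by the formula of Connes and Moscovici \cite{conmos}, which in our notation reads
\begin{equation}\label{det}
\frac{\Det'(\triangle')}{B_0}=4\pi\tau_2|\eta(\tau)|^4\,e^{-\pi E/\tau_2},\qquad
E=\frac12\sum_{j=1}^2\langle K(\nabla)D_jh,D_jh\rangle .
\end{equation}
Here $\eta$ is the Dedekind eta function, $\nabla x=xh-hx$, and
\[
K(s)=\frac{s\coth(s/2)-2}{s^2}>0 .
\]
In \cite{conmos} the function $4K$ is called $\tilde K_0$. We call $E\ge0$ the \emph{energy} of the metric. The degeneracy mentioned above is the decay $K(s)\sim1/|s|$ at infinity.

Multiplying \eqref{heatexp} by $te^{-tz}$ and integrating in $t$, we get
\begin{equation}\label{Zexp}
Z(z):=\sum_{j\ge0}\frac1{(\lambda_j+z)^2}\sim\frac{B_0}z+\sum_{n\ge2}\frac{n!\,B_{2n}}{z^{n+1}}\qquad(z\to\infty).
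\end{equation}

\begin{definition}
Let $M\ge1$. A metric is of type $M$ if
\[
M^{-1}\le B_0\le M,\qquad \Det'(\triangle')\ge M^{-1},\qquad Z(z)\le\frac{B_0}z+\frac M{z^3}\quad\text{for all } z\ge1 .
\]
\end{definition}

These are conditions on the spectrum alone, and by \eqref{Zexp} every metric satisfies them for some $M$. From now on we consider a metric of type $M$, and we keep to the following convention.
\begin{quote}
A constant written $C$ depends only on $M$ and on the parameters shown as subscripts. A constant implied by the symbol $O$ may depend on the metric.
\end{quote}

The function $\tau_2|\eta(\tau)|^4$ is bounded on $\mathcal{F}$ and tends to $0$ as $\tau_2\to\infty$. So \eqref{heatexp} and \eqref{det} give
\begin{equation}\label{first}
\tau_2\le C,\qquad E\le C,\qquad C^{-1}\le\tr(W)\le C .
\end{equation}
Since $\tau$ now lies in a compact set, comparison of sums with integrals gives, for all $\sigma>0$,
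\begin{equation}\label{count}
\Big|\sum_{|\xi|^2\le\sigma}1-\frac{\pi\sigma}{\tau_2}\Big|\le C(1+\sqrt\sigma),\qquad
\Big|\sum_{|\xi|^2\le\sigma}\xi_i\xi_j-\frac{\pi\sigma^2}{4\tau_2}\delta_{ij}\Big|\le C\sigma(1+\sqrt\sigma).
\end{equation}
Here and below, sums over $\xi$ run over $\Lambda$.

\subsection{Dilatons of bounded energy}

For $y\in\mathbb{R}$ we put
\[
\chi_y=(1+e^{-y}W)^{-1}\in A_\theta^\infty,\qquad \gamma(y)=\|D\chi_y\|_2,\qquad m(y)=\tr(\chi_y).
\]
The element $\chi_y$ is a smooth substitute for the spectral projection of $W$ on $(0,e^y]$. It satisfies $0\le\chi_y\le1$ and
\begin{equation}\label{chi}
\partial_y\chi_y=\chi_y-\chi_y^2,\qquad D_j\chi_y=-e^{-y}\chi_y(D_jW)\chi_y .
\end{equation}
In terms of these elements the energy is an ordinary Dirichlet integral.

\begin{lemma}\label{energy}
We have $\int_{\mathbb{R}}\gamma(y)^2dy=2E$. Moreover, if $b_y=\Pi_N\chi_y$ for a fixed $N$, or if $b_y=\chi_y$, then
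\begin{equation}\label{half}
\int_{\mathbb{R}}\Re\langle\chi_yDb_y,D\chi_y\rangle\,dy=\frac12\int_{\mathbb{R}}\|Db_y\|_2^2\,dy .
\end{equation}
\end{lemma}

\begin{proof}
We have $\chi_y=\phi(y+h)$ with $\phi(s)=(1+e^{-s})^{-1}$. Hence $D_j\chi_y$ is obtained from $D_jh$ by applying the divided difference $(\phi(y+s)-\phi(y+s'))/(s-s')$, where $s$ and $s'$ stand for left and right multiplication by $h$. The first claim follows from the spectral theorem for these commuting selfadjoint operators and the elementary integral
\[
\int_{\mathbb{R}}\big(\phi(y+s)-\phi(y+s')\big)^2dy=(s-s')^2K(s-s').
\]
For the second claim, \eqref{chi} and the trace property give
\[
\tfrac12\partial_y\|Db_y\|_2^2=\langle D(\chi_y-\chi_y^2),Db_y\rangle=\|Db_y\|_2^2-2\Re\langle\chi_yDb_y,D\chi_y\rangle .
\]
We integrate this identity, noting that $\gamma(y)=O(e^{-|y|})$.
\end{proof}

The next proposition takes the place of Trudinger's inequality.

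\begin{proposition}\label{moments}
We have $\gamma(y)\le C$ for all $y$, and $\|W\|_p+\|W^{-1}\|_p\le C_p$ for all $1\le p<\infty$. For $0<\beta<1$, $N\ge1$ and $y\in\mathbb{R}$,
\begin{equation}\label{decay}
\|D\Pi_N\chi_y\|_2\le C_\beta N^\beta e^{-|y|},\qquad \|(1-\Pi_N)\chi_y\|_2\le C_\beta N^{\beta-1}e^{-|y|}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{chi}, for any $y$ and $y'$,
\begin{equation}\label{gauge}
D_j\chi_y=g\,(D_j\chi_{y'})\,g,\qquad g=e^{(y'-y)/2}\,\frac{1+e^{-y'}W}{1+e^{-y}W}.
\end{equation}
As $\|g\|\le e^{|y-y'|/2}$, we get $\gamma(y)\le e^{|y-y'|}\gamma(y')$. Squaring and averaging over $|y'-y|\le1$ shows that $\gamma(y)\le C$.

The function $m$ increases from $0$ to $1$. Let $m(y_0)=1/2$. We have
\[
m'=m(1-m)-\|\chi_y-m\|_2^2\ge m(1-m)-\gamma^2 .
\]
Therefore $\int m(1-m)\,dy\le1+2E$, and so $\int_{y_0}^\infty(1-m)\,dy\le C$. Fix an integer $j\ge1$, and put $f=1-\chi_y$ and $v(y)=\tr(f^{2j})$. Then $v'=-2jv+2j\,\tr(f^{2j+1})$. On $[0,1]$ we have $s^{2j+1}\le\frac12s^{2j}+4^js^{4j}$. Since $\|D(f^j)\|_2\le j\gamma$, inequality \eqref{gn} with $q=4$ gives $\tr(f^{4j})\le C_jv(v+\gamma^2)$. As $v\le1-m$, it follows that
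\[
\frac{v'}v\le-j+C_j(1-m+\gamma^2).
\]
Hence $v(y)\le C_je^{-j(y-y_0)}$ for $y\ge y_0$.

The spectral measure of $W$ in the state $\tr$ gives the interval $[e^y,\infty)$ mass at most $4^jv(y)$, because $f\ge1/2$ there. Since $j$ is arbitrary, $\|e^{-y_0}W\|_p\le C_p$ for all $p<\infty$. Replacing $W$ by $W^{-1}$ changes $\chi_y$ into $1-\chi_{-y}$, so the same argument gives $\|e^{y_0}W^{-1}\|_p\le C_p$. With $p=1$, these two bounds, \eqref{first} and $\tr(W)\tr(W^{-1})\ge1$ show that $|y_0|\le C$. This proves the bounds for $W^{\pm1}$.

Now take $y'=0$ in \eqref{gauge}. Then $0\le g\le e^{-|y|/2}(1+W+W^{-1})$, and H\"older's inequality gives $\|D_j\chi_y\|_p\le C_pe^{-|y|}$ for every $1\le p<2$. The first inequality in \eqref{decay} follows from \eqref{dual} with $p=2/(1+\beta)$. The second follows from the first by summing over the annuli $2^lN<|\xi|\le2^{l+1}N$.
\end{proof}

\section{A Relative Determinant on $\mathbb{T}_\theta^2$}\label{reldet}

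In this section we compare the determinant of $\triangle+zW$ with the value it would have if $W$ commuted with $\triangle$. For $z\ge1$ and $\mu\ge0$ let
\[
G=(\triangle+\mu+zW)^{-1}.
\]
This is a positive Hilbert--Schmidt operator on $\mathcal{H}_0$, of norm $O((z+\mu)^{-1})$. For $\xi\in\Lambda$ put
\[
d_\xi=-i(\xi_1D_1+\xi_2D_2),\qquad P_\xi=\triangle+2d_\xi,\qquad \rho=(|\xi|^2+\mu+zW)^{-1}\in A_\theta^\infty .
\]
The operators $d_\xi$ and $P_\xi$ are symmetric and annihilate $1$. If $x=x^*$, then $\langle d_\xi x,x\rangle=\frac12\tr(d_\xi(x^2))=0$.

We have $\triangle(xe_\xi)=(|\xi|^2x+P_\xi x)e_\xi$. So right multiplication by $e_\xi$ is a unitary equivalence between $G$ and $G_\xi=(\rho^{-1}+P_\xi)^{-1}$. With $r=G_\xi1$ we have $Ge_\xi=re_\xi$, and hence
\begin{equation}\label{diag}
\langle Ge_\xi,e_\xi\rangle=\tr(r),\qquad\langle WGe_\xi,e_\xi\rangle=\tr(Wr).
\end{equation}
Thus $r$ is the symbol of $G$, and $\rho$ is its principal part.

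Iterating the identity $G_\xi x=\rho x-G_\xi P_\xi(\rho x)$ gives, for $L\ge1$,
\[
r=\sum_{l=0}^{L-1}(-1)^l(\rho P_\xi)^l\rho+(-1)^LG_\xi P_\xi(\rho P_\xi)^{L-1}\rho ,
\]
where each $P_\xi$ acts on everything to its right. Let $\nu=|\xi|^2+\mu+z$. Then $\rho=O(\nu^{-1})$, and $D^\alpha\rho=O(z\nu^{-2})$ for $|\alpha|\ge1$. By induction, for $l\ge1$ the element $(\rho P_\xi)^l\rho$ and all of its derivatives are $O(z\nu^{-2-l/2})$. Consequently, in the norm of $\mathcal{H}_0$,
\begin{equation}\label{neumann}
r=\sum_{l=0}^{L-1}(-1)^l(\rho P_\xi)^l\rho+O\Big(\frac z{z+\mu}\,\nu^{-1-L/2}\Big).
\end{equation}
The case $L=1$ shows that $\sum_\xi\|\rho-r\|_2=O(z(z+\mu)^{-3/2})$. So we may define
\begin{equation}\label{Xdef}
X(z)=\int_0^\infty\sum_\xi\tr(\rho-r)\,d\mu=\int_0^\infty\sum_{|\xi|^2\le\sigma}\tr(\rho-r)\,d\sigma ,
\end{equation}
where $\sigma=|\xi|^2+\mu$ in the second expression. Formally, $X(z)$ is the difference of $\log\det(\triangle+zW)$ and $\sum_\xi\tr\log(|\xi|^2+zW)$. We shall often use the substitution
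\begin{equation}\label{subst}
\sigma=ze^y,\qquad \rho=\sigma^{-1}\chi_y .
\end{equation}

\begin{proposition}\label{Xprop}
The function $X$ is of class $C^2$ on $[1,\infty)$, and
\begin{align}
zX'(z)&=\sum_\xi|\xi|^2\,\tr(\rho-r)\big|_{\mu=0},\label{X1}\\
X''(z)&=\sum_\xi\tr\big(W^2(|\xi|^2+zW)^{-2}\big)-Z(z),\label{X2}\\
\lim_{z\to\infty}X(z)&=\frac\pi{\tau_2}E .\label{Xlim}
\end{align}
\end{proposition}

\begin{proof}
Let $F_1=\sum_\xi\tr(\rho-r)$ and $F_2=\sum_\xi\tr(W(\rho-r))$, as functions of $(z,\mu)$. The operators $GWG$, $WG^2$ and $WGWG$ depend continuously on $(z,\mu)$ in the trace norm. By \eqref{diag} we may therefore differentiate term by term, and we find
\[
\partial_zF_1=\Trace(WG^2)-\sum_\xi\tr(W\rho^2)=\partial_\mu F_2,\qquad
\partial_zF_2=\Trace(WGWG)-\sum_\xi\tr(W^2\rho^2).
\]
Integrate the first identity over a rectangle $[z_1,z_2]\times[0,\mu_1]$ and let $\mu_1\to\infty$. Since $F_1$ and $F_2$ are $O(z(z+\mu)^{-3/2})$, we get $X'(z)=-F_2(z,0)$.

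Let $\mu=0$. Then $(k\triangle k+z)^{-1}=k^{-1}Gk^{-1}$, so $\Trace(WGWG)=Z(z)$, and \eqref{X2} follows. Applying $\tr$ to the equation $\rho^{-1}(\rho-r)=P_\xi r$ gives $|\xi|^2\tr(\rho-r)+z\,\tr(W(\rho-r))=0$, and \eqref{X1} follows.

For \eqref{Xlim} we return to general $\mu$. From $\rho-r=G_\xi P_\xi\rho$ we get $\tr(\rho-r)=\langle P_\xi\rho,r\rangle$. Now $P_\xi\rho=O(z\nu^{-3/2})$, and \eqref{neumann} with $L=4$ gives $r=\rho-2\rho\,d_\xi\rho+O(z\nu^{-3})$. Hence
\[
\tr(\rho-r)=\|D\rho\|_2^2-4\langle\rho\,d_\xi\rho,d_\xi\rho\rangle+O(z^2\nu^{-9/2}).
\]
We insert this in \eqref{Xdef} and use \eqref{count}. The errors are of the order of
\[
\int_0^\infty\Big(\frac{z^2(1+\sigma)}{(\sigma+z)^{9/2}}+\frac{z^2(1+\sqrt\sigma)}{(\sigma+z)^4}\Big)d\sigma=O(z^{-1/2}).
\]
After the substitution \eqref{subst} we obtain
\[
X(z)=\frac\pi{\tau_2}\int_{\mathbb{R}}\big(\gamma(y)^2-\langle\chi_yD\chi_y,D\chi_y\rangle\big)dy+O(z^{-1/2}).
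\]
By Lemma \ref{energy} the integral equals $2E-E=E$.
\end{proof}

The rate of convergence in this proof depends on high derivatives of $h$. The spectrum supplies a one-sided rate that does not.

\begin{corollary}\label{lower}
For all $z\ge1$,
\[
X(z)\ge\frac\pi{\tau_2}E-\frac M{2z}.
\]
\end{corollary}

\begin{proof}
Poisson summation gives $\sum_\xi e^{-t|\xi|^2}\ge\pi/(\tau_2t)$, since all terms of the dual sum are positive. Multiplying by $te^{-ts}$ and integrating, we get $\sum_\xi(|\xi|^2+s)^{-2}\ge\pi/(\tau_2s)$ for $s>0$. So the sum in \eqref{X2} is at least $B_0/z$, and $X''(z)\ge-Mz^{-3}$. The function $X(z)+M/(2z)$ is thus convex. It has a finite limit at infinity, so it is nonincreasing and bounded below by that limit.
\end{proof}

\section{A Spectral Bound for the Dilaton on $\mathbb{T}_\theta^2$}\label{supsec}

We measure the energy at frequencies above $N$ by
\[
T(N)=\int_{\mathbb{R}}\|D(1-\Pi_N)\chi_y\|_2^2\,dy .
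\]
This is a nonincreasing function, bounded by $2E$. The next proposition says that $X(z)$ misses the energy at frequencies well above $\sqrt z$, up to an error proportional to the energy at frequencies near $\sqrt z$. By Corollary \ref{lower} it can miss very little, and this will force $T$ to decay. It is essential that the coefficients of $T$ below are absolute constants.

\begin{proposition}\label{upper}
For all $z\ge1$,
\[
\frac{\tau_2}\pi X(z)\le E-3\,T(z^{51/100})+\frac52\,T(z^{48/100})+Cz^{-1/200}.
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=1/100$ and
\[
N_1=z^{1/2-2\varepsilon},\qquad N_2=z^{1/2-\varepsilon},\qquad N_3=z^{1/2+\varepsilon}.
\]
Fix $\sigma=ze^y$ and $\xi$ with $|\xi|^2\le\sigma$, and write $\chi=\chi_y$, $d=d_\xi$, $\gamma=\gamma(y)$. Note that $\|dx\|_2\le\sqrt\sigma\|Dx\|_2$. We call a quantity \emph{negligible} if its absolute value is at most
\[
Cz^{-\varepsilon/2}\big(e^{-|y|/2}+\gamma^2\big).
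\]
The integral of this bound over $y$ is at most $Cz^{-\varepsilon/2}$.

\emph{A variational inequality.} For every $v\in A_\theta^\infty$,
\[
0\le\langle G_\xi^{-1}(v-r),v-r\rangle=\langle(\rho^{-1}+P_\xi)v,v\rangle-2\Re\,\tr(v)+\tr(r).
\]
Thus $\tr(\rho-r)\le\langle\rho^{-1}(v-\rho),v-\rho\rangle+\langle P_\xi v,v\rangle$. With $v=u/\sigma$ this becomes
\begin{equation}\label{var}
\sigma^2\,\tr(\rho-r)\le J(u):=\sigma\langle\chi^{-1}(u-\chi),u-\chi\rangle+\|Du\|_2^2+2\langle du,u\rangle .
\end{equation}
We define the selfadjoint elements
\[
b_0=\Pi_{N_1}\chi,\qquad b=\Pi_{N_2}\chi,\qquad a=\Pi_{N_3}\chi,\qquad c=\chi-a,
\]
and we choose
\[
u=a+w,\qquad w=-2\sigma^{-1}\chi\,db .
\]
Let $Q(x,x')=\sigma^{-1}\Re\langle\chi\,dx,dx'\rangle$. We have $u-\chi=w-c$, $\langle db,c\rangle=0$, $\langle da,a\rangle=0$ and $\sigma\chi^{-1}=\sigma+zW$. Expanding \eqref{var} therefore gives
\begin{equation}\label{J}
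J(u)=4Q(b,b)-8Q(b,a)+\|D(a+w)\|_2^2+2\langle dw,w\rangle+\langle(\sigma+zW)c,c\rangle .
\end{equation}

\emph{The last three terms of \eqref{J}.} If $x=\Pi_Nx$, then \eqref{bern} and $\gamma\le C$ give
\begin{equation}\label{prod}
\|D(\chi x)\|_2\le\gamma\|x\|+\|Dx\|_2\le CN\|x\|_2 .
\end{equation}
We apply this to $x=db$, and then use \eqref{decay} with $\beta=\varepsilon$:
\[
\|Dw\|_2\le C\sigma^{-1/2}N_2\|Db\|_2\le Cz^{-\varepsilon}e^{-y/2}N_2^\varepsilon e^{-|y|}\le Cz^{-\varepsilon/2}e^{-|y|/2}.
\]
Also $\|w\|_2\le2\sigma^{-1/2}\gamma$ and $\|Da\|_2\le\gamma\le C$. So both $\langle dw,w\rangle$ and $\|D(a+w)\|_2^2-\|Da\|_2^2$ are negligible. Next, define $q$ by $2/q=1-\varepsilon$. H\"older's inequality, Proposition \ref{moments} and \eqref{high} give
\[
\langle(\sigma+zW)c,c\rangle\le ze^y\|c\|_2^2+z\|W\|_{1/\varepsilon}\|c\|_q^2\le CzN_3^{2\varepsilon-2}\big(e^{-|y|}+\gamma^2\big).
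\]
This is negligible, because $zN_3^{2\varepsilon-2}=z^{-\varepsilon+2\varepsilon^2}$.

\emph{The first two terms of \eqref{J}.} Since $0\le\chi\le1$, we always have $|Q(x,x')|\le\|Dx\|_2\|Dx'\|_2$. If $x=\Pi_Nx$ and $\Pi_{N'}x'=0$, then moving $d$ off $x'$ and using \eqref{prod} gives
\[
|Q(x,x')|\le\sigma^{-1}\|d(\chi\,dx)\|_2\|x'\|_2\le C\frac N{N'}\|Dx\|_2\|Dx'\|_2 .
\]
Hence $Q(b,c)$ and $Q(b_0,a-b)$ are negligible. Since $b-b_0$ and $a-b$ have disjoint sets of frequencies,
\[
|Q(b-b_0,a-b)|\le\tfrac12\|D(b-b_0)\|_2^2+\tfrac12\|D(a-b)\|_2^2=\tfrac12\|D(a-b_0)\|_2^2 .
\]
By bilinearity,
\[
4Q(b,b)-8Q(b,a)=-4Q(b,\chi)+4Q(b,c)-4Q(b_0,a-b)-4Q(b-b_0,a-b).
\]
Altogether we have shown that
\begin{equation}\label{point}
\sigma^2\,\tr(\rho-r)\le\|Da\|_2^2+2\|D(a-b_0)\|_2^2-4Q(b,\chi)+\text{negligible}.
\end{equation}

\emph{Summation.} We have $\tr(r)\ge0$, so $\tr(\rho-r)\le z^{-1}\tr(W^{-1})$. The range $\sigma\le z^{1/4}$ thus contributes at most $Cz^{-1/2}$ to \eqref{Xdef}. For $\sigma\ge z^{1/4}$ we sum \eqref{point} over $\xi$, using \eqref{count} and the fact that $\chi$, $a$, $b$ and $b_0$ do not depend on $\xi$. We get
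\[
\sigma\sum_{|\xi|^2\le\sigma}\tr(\rho-r)\le\frac\pi{\tau_2}\Big(\|Da\|_2^2+2\|D(a-b_0)\|_2^2-\Re\langle\chi Db,D\chi\rangle\Big)+\text{negligible},
\]
since the error from \eqref{count} is at most $C\sigma^{-1/2}\gamma^2\le Cz^{-1/8}\gamma^2$. As $d\sigma=\sigma\,dy$, we have to integrate this over $y\ge-\frac34\log z$. We may extend the integral of the bracket to all $y$ at a cost of at most $Cz^{-1/2}$. Indeed, its first two terms are nonnegative, and by \eqref{decay} the third is at most $Cz^{\varepsilon/2}e^{-|y|}$ in absolute value. Lemma \ref{energy} now gives
\[
\frac{\tau_2}\pi X(z)\le\big(2E-T(N_3)\big)+2\big(T(N_1)-T(N_3)\big)-\frac12\big(2E-T(N_2)\big)+Cz^{-\varepsilon/2}.
\]
Since $T(N_2)\le T(N_1)$, the proposition follows.
\end{proof}

\begin{theorem}\label{sup}
There is a constant $C$, depending only on $M$, such that every metric of type $M$ satisfies $\|h\|\le C$, $\|DW\|_2\le C$, and
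\begin{equation}\label{tail}
\|D(1-\Pi_N)W\|_2\le C(\log N)^{-3/2}\qquad\text{for all }N\ge4 .
\end{equation}
\end{theorem}

\begin{proof}
We combine Corollary \ref{lower} with Proposition \ref{upper}. The energy cancels, and with $N=z^{48/100}$ we obtain
\[
T(N^{17/16})\le\frac56\,T(N)+CN^{-1/100},\qquad N\ge1 .
\]
Define $N_l$ by $\log_2N_l=(17/16)^l$. The series $\sum_l(6/5)^lN_l^{-1/100}$ converges, so iteration gives $T(N_l)\le C(5/6)^l$. Since $(17/16)^3=4913/4096<6/5$ and $T$ is nonincreasing, we conclude that
\begin{equation}\label{Tdecay}
T(N)\le C(\log N)^{-3},\qquad N\ge2 .
\end{equation}

By \eqref{bern},
\[
\|\chi_y-m(y)\|\le C\|D\Pi_2\chi_y\|_2+C\sum_{l\ge1}\|D(\Pi_{2^{l+1}}-\Pi_{2^l})\chi_y\|_2 .
\]
Let $Y>0$, and let $I$ be one of the intervals $[Y,Y+1]$ and $[-Y-1,-Y]$. We integrate over $I$. For the first term and the terms with $l<L$ we use \eqref{decay}. For $l\ge L$ we use the Cauchy--Schwarz inequality and \eqref{Tdecay}. This gives
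\[
\int_I\|\chi_y-m(y)\|\,dy\le C2^Le^{-Y}+C\sum_{l\ge L}l^{-3/2}.
\]
Choose $L$ and then $Y$, both depending only on $M$, so that the right side is less than $1/4$ and $e^{-Y}\tr(W+W^{-1})<1/4$. Note that $1-m(y)\le e^{-y}\tr(W)$ and $m(y)\le e^y\tr(W^{-1})$. So there are $y_+\in[Y,Y+1]$ and $y_-\in[-Y-1,-Y]$ with
\[
\|1-\chi_{y_+}\|<\tfrac12,\qquad\|\chi_{y_-}\|<\tfrac12 .
\]
These inequalities imply $e^{y_-}\le W\le e^{y_+}$. Hence $\|h\|\le Y+1$.

For $y\in[0,1]$ put $g=e^{y/2}(1+e^{-y}W)$, so that $D_jW=-g(D_j\chi_y)g$ by \eqref{chi}. We now know that $\|g\|\le C$. It follows that $\|DW\|_2\le C$, and then that $\|Dg\|_2\le C$. Given $N\ge4$, choose $y\in[0,1]$ such that $b=\Pi_{\sqrt N}\chi_y$ satisfies $\|D(\chi_y-b)\|_2^2\le T(\sqrt N)$. As in \eqref{prod} we have $\|D(g(D_jb)g)\|_2\le C\sqrt N$. Therefore
\[
\|(1-\Pi_N)D_jW\|_2\le CN^{-1/2}+C\,T(\sqrt N)^{1/2},
\]
and \eqref{tail} follows from \eqref{Tdecay}.
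\end{proof}

\section{Heat Invariants for $\mathbb{T}_\theta^2$}\label{heatsec}

In this section we determine the part of $B_{2n}$ which is quadratic in the derivatives of $W$. We denote left and right multiplication by $W$ on $\mathcal{H}_0$ by $\mathsf{L}$ and $\mathsf{R}$.

\begin{definition}
A remainder term of weight $2n$ is an integral
\[
\int_0^\infty s^c\,\tr\big(\rho_s^{a_0}(D^{\alpha_1}W)\rho_s^{a_1}\cdots(D^{\alpha_l}W)\rho_s^{a_l}\big)\,ds,\qquad\rho_s=(s+W)^{-1},
\]
where $l\ge3$, $|\alpha_i|\ge1$, $\sum|\alpha_i|=2n$, and $c,a_0,\dots,a_l$ are nonnegative integers with $\sum a_i\ge c+2$.
\end{definition}

\begin{theorem}\label{heat}
For $n\ge2$ and $a,b>0$ let
\[
Q_n(a,b)=\int_0^1\frac{x^n(1-x)^n}{(xa+(1-x)b)^{n+1}}\,dx .
\]
Then for every metric
\[
\frac{\tau_2}\pi B_{2n}=\frac{(-1)^n}{2\,(n-2)!}\sum_{|\alpha|=n}\big\langle Q_n(\mathsf{L},\mathsf{R})D^\alpha W,D^\alpha W\big\rangle+S_n ,
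\]
where $S_n$ is a finite linear combination of remainder terms of weight $2n$ in which all $|\alpha_i|\le n$. The terms and their coefficients are given by a formula that depends only on $n$.
\end{theorem}

\begin{proof}
By Poisson summation the sum in \eqref{X2} is $B_0/z+O(z^{-\infty})$. So \eqref{Zexp} gives an asymptotic expansion of $X''$, starting with $z^{-3}$. In particular $X'$ has a limit at infinity, which must be $0$ by \eqref{Xlim}. Integrating the expansion and using \eqref{X1}, we get
\begin{equation}\label{gen}
\sum_\xi|\xi|^2\,\tr(\rho-r)\big|_{\mu=0}\sim\sum_{n\ge2}(n-1)!\,B_{2n}\,z^{1-n}.
\end{equation}

We expand the left side by \eqref{neumann}. For $L\ge3$ the error contributes $O(z^{1-L/2})$. The other terms are sums of words
\[
(-1)^{l+1}|\xi|^2\,\tr(\rho P_1\rho P_2\cdots\rho P_l\rho),\qquad P_i\in\{\triangle,2d_\xi\}.
\]
A word of total order $w$ in the $D_j$ has the form $z^{-w/2}F(\xi/\sqrt z)$. Here $F$ is a smooth function on $\mathbb{R}^2$ with the parity of $w$. At least one factor $\rho$ is differentiated, so $F$ and all its derivatives are $O(|\xi|^{-w-2})$ at infinity. For odd $w$ the sum over $\Lambda$ vanishes. For $w=2n$ it equals $z^{1-n}\tau_2^{-1}\int F+O(z^{-\infty})$ by Poisson summation. A word of order $2n$ has $2j$ letters $2d_\xi$ and $n-j$ letters $\triangle$, where $0\le j\le n$. Comparing coefficients in \eqref{gen} and putting $s=|\xi|^2$, we find
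\begin{equation}\label{words}
\frac{\tau_2}\pi(n-1)!\,B_{2n}=\sum_{j=0}^n(-1)^{n+j+1}\sum_{(P_i)}\int_0^\infty s\,\big[\tr(\rho_sP_1\rho_s\cdots\rho_sP_{n+j}\rho_s)\big]\,ds .
\end{equation}
The inner sum has $\binom{n+j}{2j}$ terms, and the square brackets denote the mean over the circle $|\xi|^2=s$.

We evaluate \eqref{words} modulo remainder terms, and write $\equiv$ for the resulting congruence of integrands. The condition $\sum a_i\ge c+2$ holds throughout. Indeed $c=j+1$, there are $n+j+1$ factors $\rho_s$ to begin with, and differentiation does not decrease their number.

Put $l=n+j\ge2$. Each integrand is a combination of terms $s^{j+1}\tr(\rho_sD^{\beta_1}\rho_s\cdots\rho_sD^{\beta_l}\rho_s)$ with $|\beta_i|\ge1$, where the derivatives act on everything to their right. Integrate by parts to move $D^{\beta_1}$ onto the first factor. Then both the first and the last factor are differentiated. If any further derivative falls on one of the $l-1$ inner factors, we get remainder terms. Also $D^\beta\rho_s=-\rho_s(D^\beta W)\rho_s$ up to terms with at least two differentiated factors $W$. Thus
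\[
\tr(\rho_sD^{\beta_1}\rho_s\cdots\rho_sD^{\beta_l}\rho_s)\equiv(-1)^{|\beta|}\,\tr\big((D^\beta W)\rho_s^{l+1}(D^{\beta'}W)\rho_s^2\big),
\]
where $D^\beta=D^{\beta_1}$ and $D^{\beta'}=D^{\beta_2}\cdots D^{\beta_l}$. By further integrations by parts, the right side is unchanged modulo remainder terms if derivatives are moved between $D^\beta$ and $D^{\beta'}$, as long as each keeps at least one. So it depends only on the product $D^\beta D^{\beta'}$. The mean of $(2d_\xi)^{2j}\triangle^{n-j}$ over the circle is $\binom{2j}js^j\triangle^n$, and $\triangle^n=(-1)^n\sum_{|\alpha|=n}D^\alpha D^\alpha$. It follows that, modulo remainder terms, \eqref{words} equals $\sum_{|\alpha|=n}\langle H_n(\mathsf{L},\mathsf{R})D^\alpha W,D^\alpha W\rangle$, where
\[
H_n(a,b)=(-1)^{n+1}\int_0^\infty p_n\Big(\frac s{s+a}\Big)\frac{s\,ds}{(s+a)^{n+1}(s+b)^2}
\]
and
\[
p_n(x)=\sum_{j=0}^n\binom{n+j}{2j}\binom{2j}j(-x)^j=\frac1{n!}\frac{d^n}{dx^n}\big(x^n(1-x)^n\big)
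\]
is the shifted Legendre polynomial.

To compute $H_n$, substitute $x=s/(s+a)$ and write $\ell=xa+(1-x)b$. Then
\[
H_n=(-1)^{n+1}a^{1-n}\int_0^1p_n(x)\frac{x(1-x)^n}{\ell^2}\,dx=(-1)^na^{1-n}\,\partial_a\int_0^1p_n(x)\frac{(1-x)^n}\ell\,dx .
\]
Dividing the polynomial $(1-x)^n$ by $\ell$ shows that
\[
\frac{d^n}{dx^n}\frac{(1-x)^n}\ell=\frac{(-1)^nn!\,a^n}{\ell^{n+1}} .
\]
So $n$ integrations by parts turn the last integral into $a^nQ_n$, and $H_n=(-1)^n(n+a\partial_a)Q_n$. Since $D^\alpha W$ is selfadjoint and $\tr$ is a trace, we may symmetrize $H_n$ in $a$ and $b$. The function $Q_n$ is symmetric and homogeneous of degree $-n-1$. By Euler's identity,
\[
\frac{H_n(a,b)+H_n(b,a)}2=(-1)^n\Big(n-\frac{n+1}2\Big)Q_n=(-1)^n\,\frac{n-1}2\,Q_n .
\]
This gives the stated leading term.

Finally, suppose a remainder term has $|\alpha_i|>n$ for some $i$. One integration by parts expresses it through remainder terms in which the order of this factor is lowered by one. We repeat this until the order is $n$. The other factors then have total order $n$.
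\end{proof}

For example $Q_2(a,a)=1/(30a^3)$. In the commutative case the leading term of $B_4$ therefore agrees with that of the classical coefficient, which is $1/(60\pi)$ times the integral of the square of the Gauss curvature.

\section{The Osgood--Phillips--Sarnak Theorem for $\mathbb{T}_\theta^2$}\label{opssec}

We can now prove the main theorem. Given only a bound on $\|DW\|_2$, the remainder $S_n$ could be as large as the leading term. The uniform decay \eqref{tail} makes it smaller.

\begin{theorem}\label{ops}
Let $\theta$ be irrational and let $(\lambda_j)$ be a sequence of real numbers. The set of all metrics $(\tau,h)$ on $\mathbb{T}_\theta^2$ with $\tau\in\mathcal{F}$ and with spectrum $(\lambda_j)$ is compact in $\mathcal{F}\times A_\theta^\infty$. On this set $\Im(\tau)$ and the norms $\|\delta_1^{i_1}\delta_2^{i_2}(h)\|$ are bounded by constants which depend only on $(\lambda_j)$ and on $i_1,i_2\ge0$, and not on $\theta$.
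\end{theorem}

\begin{proof}
We may assume that the set is not empty. All of its metrics have the same coefficients $B_{2n}$ and are of type $M$, with $M$ determined by $(\lambda_j)$. So \eqref{first} and Theorem \ref{sup} apply with the same constants to all of them. Fix $n\ge2$ and put $Y=\|D^nW\|_2$.

Let $|\alpha|=j$ with $1\le j\le n-1$, and let $2<q<\infty$. We claim that for every $\varepsilon>0$
\begin{equation}\label{interp}
\|D^\alpha W\|_q\le\varepsilon Y^\vartheta+C_{n,q,\varepsilon},\qquad\vartheta=\frac{j-2/q}{n-1}\in(0,1).
\end{equation}
Write $W=\Pi_NW+W'$. By \eqref{bern}, $\|D^\alpha\Pi_NW\|_q\le CN^j$. By \eqref{gn} and the logarithmic convexity of $i\mapsto\|D^iW'\|_2$,
\[
\|D^\alpha W'\|_q\le C_q\|D^jW'\|_2^{2/q}\|D^{j+1}W'\|_2^{1-2/q}\le C_q\|DW'\|_2^{1-\vartheta}\,Y^\vartheta .
\]
By \eqref{tail} the coefficient of $Y^\vartheta$ is at most $\varepsilon$ for some $N$ depending only on $M,n,q,\varepsilon$. This proves \eqref{interp}.

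Consider a remainder term occurring in $S_n$. Since $W\ge C^{-1}$, its absolute value is at most $C_n\prod_i\|D^{\alpha_i}W\|_{q_i}$ whenever $\sum_i1/q_i=1$. If all $|\alpha_i|\le n-1$, we take $q_i=l\ge3$. The corresponding exponents in \eqref{interp} add up to $(2n-2)/(n-1)=2$. Otherwise exactly one factor has order $n$, and its $2$-norm is at most $Y$. For the other $l-1$ factors we take $q_i=2(l-1)$, and their exponents add up to $(n-1)/(n-1)=1$. In both cases we multiply out the product and absorb the powers of $Y$ smaller than $2$. This shows that, for every $\varepsilon>0$,
\[
|S_n|\le\varepsilon Y^2+C_{n,\varepsilon}.
\]
Since $W\le C$, we have $Q_n(\mathsf{L},\mathsf{R})\ge C_n^{-1}$. Taking $\varepsilon$ small, we conclude from Theorem \ref{heat} that
\[
\|D^nW\|_2^2\le C_n(1+|B_{2n}|),\qquad n\ge2 .
\]

The parameter $\tau$ ranges over a compact subset of $\mathcal{F}$. So the Fourier coefficients of $W$ decrease rapidly, uniformly on the isospectral set, and all norms $\|\delta_1^{i_1}\delta_2^{i_2}(W)\|$ are bounded. The spectrum of $W$ lies in $[C^{-1},C]$. Writing $h=-\log W$ as a Cauchy integral over a fixed contour around this interval, and differentiating the resolvent, we obtain the bounds for the derivatives of $h$. No constant in the argument depends on $\theta$.

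The isospectral set is therefore relatively compact. It is also closed. Indeed, each $\lambda_j$ is a min-max value of $\langle\triangle x,x\rangle/\langle Wx,x\rangle$, and so depends continuously on $\tau$ and on $W$ in the $C^*$-norm.
\end{proof}

By \eqref{det}, a metric which is isospectral to a flat metric with the same $\tau$ is flat. Our estimates give a statement of this kind without any assumption on the conformal structure of the unknown metric. We use the fact that $\tau_2|\eta(\tau)|^4$ attains its maximum at the hexagonal point $\tau=e^{i\pi/3}$ \cite{ops1}.

\begin{corollary}
There is a neighborhood $\mathcal{U}$ of $e^{i\pi/3}$, independent of $\theta$, with the following property. Every metric on $\mathbb{T}_\theta^2$ which is isospectral to a flat metric with conformal structure in $\mathcal{U}$ is itself flat.
\end{corollary}

\begin{proof}
Let $(\tau,h)$ be isospectral to a flat metric with conformal structure $\tau'$. After adding the same scalar to both dilatons we may assume that $B_0=1$. By Poisson summation $B_4=0$, and the metrics are of a fixed type $M$ as long as $\tau'$ stays in a compact neighborhood of $e^{i\pi/3}$. So $\|h\|\le C$ by Theorem \ref{sup}. Then \eqref{chi} and Lemma \ref{energy} give $\|DW\|_2^2\le CE$. By \eqref{det},
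\[
\frac\pi{\tau_2}E=\log\frac{\tau_2|\eta(\tau)|^4}{\tau_2'|\eta(\tau')|^4},
\]
and this tends to $0$ uniformly as $\tau'\to e^{i\pi/3}$.

The factors of a remainder term in $S_2$ have orders $2,1,1$ or $1,1,1,1$. By \eqref{gn}, $\|D_jW\|_4^2\le C\|DW\|_2\|D^2W\|_2$. Hence Theorem \ref{heat} with $B_4=0$ gives
\[
\|D^2W\|_2^2\le C\big(\|DW\|_2+\|DW\|_2^2\big)\|D^2W\|_2^2 .
\]
For $\tau'$ close enough to $e^{i\pi/3}$ this forces $D^2W=0$, so $h$ is a scalar.
\end{proof}

On an ordinary torus the vanishing of $B_4$ already implies flatness. We do not know whether the corollary holds on $\mathbb{T}_\theta^2$ for every conformal structure $\tau'$.

\end{document}
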